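\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbf R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\sK}{\mathsf K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
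\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}

\title[Derived categories of Grassmannians via blow-ups]
{Derived categories of Grassmannians over $\Z$ via blow-ups of the space of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Efimov's theorem that the derived category of the
Grassmannian $\Gr(k,n)$ over $\Z$ decomposes into derived categories of
representations of $GL_k$ with weights in $[0,n-k]$, including his formula for
the morphisms between the components. The inverse functors are written down
explicitly by means of a Koszul complex. One direct image has to be computed,
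and $k$ blow-ups reduce it to the cohomology of line bundles on projective
spaces. Kempf vanishing, the Littlewood--Richardson rule and highest weight
categories are not used.

The same means give the dual decomposition and the tilting bundle. Adding the
classical properties of Schur and Weyl modules, we also recover the exceptional
collections and the two quasi-hereditary structures.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the bounded derived category $D^b(X)$ of coherent
sheaves on the Grassmannian $X=\Gr(k,n)$ over $\Z$. Its structure was determined
by Efimov \cite{Ef}. The five theorems stated in this introduction are his, and
our purpose is to prove them more simply.

Fix $0<k<n$, and put $m=n-k$ and $V=\Z^n$. The scheme $X$ carries the
tautological sequence
$$0\to\cF\to V\otimes\cO_X\to\cQ\to0,\qquad \rk\cF=k,\quad\rk\cQ=m.$$
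Write $\cP(a,b)$ for the set of Young diagrams with at most $a$ columns and at
most $b$ rows, and $S_\lambda$, $W_\lambda$ for the Schur and Weyl functors. Over
a field of characteristic zero, Kapranov \cite{Kap} showed that the bundles
$S_\lambda(\cF)$, $\lambda\in\cP(m,k)$, form a full strong exceptional
collection. Over $\Z$ there are extensions between such bundles with the same
$|\lambda|$, and the natural building blocks are categories of representations.

Let $G$ be the group scheme $GL_k$ over $\Z$, and $V_k$ its standard module. By a
\emph{representation} we mean a rational $G$-module which is free of finite rank
over $\Z$. Let $\cR^d=\cR^d_{k,m}$ be the exact category of representations all of
whose weights $\lambda\in\Z^k$ satisfy
\begin{equation}\label{eq:weights}
\lambda_1+\dots+\lambda_k=d,\qquad 0\le\lambda_i\le m.
\end{equation}
In \cite{Ef} it is called $\Rep(\Z,GL_k)^d_{[0,n-k]}$. A representation $E$ has an
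associated vector bundle $E(\cF)$, and $E\mapsto E(\cF)$ defines a functor
$\Phi^d:D^b(\cR^d)\to D^b(X)$. The main theorem is the following (see Theorems
\ref{th:SOD} and \ref{th:RHom}).

\begin{theo}[{\cite[Theorems 1.4 and 7.5]{Ef}}]\label{th:main}
1) Each of $\Phi^0,\dots,\Phi^{km}$ is fully faithful, and their essential images
$\cA_0,\dots,\cA_{km}$ form a semi-orthogonal decomposition
$$D^b(X)=\la\cA_{km},\dots,\cA_1,\cA_0\ra.$$

2) If $E_1\in D^b(\cR^{d_1})$, $E_2\in D^b(\cR^{d_2})$ and $d_1\ge d_2$, then
$$\bR\Hom_X(\Phi^{d_1}E_1,\Phi^{d_2}E_2)\cong
\bR\Hom_G(E_1,\Sym^{d_1-d_2}(V_k\otimes V^\vee)\otimes E_2).$$
\end{theo}

We prove 1) by exhibiting the inverse of $\Phi^d$. It is
$$\Theta^d(\cM)=\bR\Gamma(X,\Lambda^d(V_k\otimes\cQ^\vee)\otimes\cM)[d],$$
with $G$ acting through $V_k$. Since $\cQ$ has rank $m$, the \v Cech complex of the
right-hand side satisfies \eqref{eq:weights} term by term. Thus $\Theta^d$ lands
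in $D^b(\cR^d)$ itself, and we need no information about extensions in $\cR^d$.
All the $\Theta^d(\cM)$ are assembled in one Koszul complex on the space of
$n\times k$ matrices. Restricting this complex to the zero matrix computes
$\Theta^e\Phi^d$. Restricting it to the matrices of rank $k$ gives a filtration of
$\cM$ with quotients $\Phi^d\Theta^d\cM$. Full faithfulness, semi-orthogonality and
generation all follow from these two facts.

The remaining results of \cite{Ef} on $D^b(X)$ can be derived from this
description. Exchanging the roles of $k$ and $m$, define
$\Psi^d:D^b(\cR^d_{m,k})\to D^b(X)$ by $E\mapsto E(\cQ)$, and consider the Koszul
duality functor
$$\sK^d(E)=\bR\Hom_{GL_m}(\Lambda^d(V_k^\vee\otimes V_m),E).$$
It is inverse to the functor $\Lambda^d_{k,n-k}$ of \cite{Ef}, see Remark
\ref{rem:koszul}.

\begin{theo}[{\cite[Theorems 1.5 and 7.8]{Ef}}]\label{th:dual}
Each $\Psi^d$ is fully faithful, and the essential images $\cB_d$ form the
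decomposition $D^b(X)=\la\cB_0,\dots,\cB_{km}\ra$ right dual to that of Theorem
\ref{th:main}. The resulting equivalence
$D^b(\cR^d_{m,k})\to D^b(\cR^d_{k,m})$ is $\sK^d[d]$.
\end{theo}

Next, put
$$\cE=\bigoplus_{\mu\in\cP(k,m)}\Lambda^{\mu_1}\cF\otimes\dots\otimes\Lambda^{\mu_m}\cF,
\qquad B=\End(\cE).$$

\begin{theo}[{\cite[Theorem 1.7]{Ef}}]\label{th:tilting}
The bundle $\cE$ is tilting: it classically generates $D^b(X)$, it has no higher
self-extensions, and $B$ is free of finite rank over $\Z$.
\end{theo}

In the last two statements $\lambda$ runs through $\cP(m,k)$ and $\mu$ runs through
$\cP(k,m)$.

\begin{theo}[{\cite[Theorem 1.6]{Ef}}]\label{th:exceptional}
The families $\{S_\lambda(\cF)\}$ and $\{W_\lambda(\cF)\}$ are full exceptional
collections, with right duals $\{S_\mu(\cQ)[-|\mu|]\}$ and
$\{W_\mu(\cQ)[-|\mu|]\}$ respectively.
\end{theo}

\begin{theo}[{\cite[Theorem 1.8]{Ef}}]\label{th:qh}
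There are two split quasi-hereditary structures on $B$. Under
$\Perf(B)\simeq D^b(X)$, their standard and costandard modules are, respectively,

1) $S_\lambda(\cF)$ and $S_\mu(\cQ)\otimes\omega_X[km-|\mu|]$;

2) $W_\mu(\cQ)\otimes\omega_X[km-|\mu|]$ and $W_\lambda(\cF)\otimes\omega_X[km]$.
\end{theo}

Here is the plan of the paper. Section \ref{sec:reps} contains two standard
lemmas on representations. In Section \ref{sec:blowups} we compute the direct
image on which everything rests (Proposition \ref{prop:key}). Theorem
\ref{th:main} is proved in Section \ref{sec:SOD}. Section \ref{sec:applications}
derives the other four theorems. Schur and Weyl modules first appear in
Subsection \ref{ssec:exceptional}.

We know of two earlier approaches to Theorem \ref{th:main}. Efimov computes
equivariant local cohomology along each rank stratum of the space of matrices,
using Hochschild--Serre and Cousin spectral sequences. He also relies on the
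highest weight structure of $\cR^d$, and on the integral Littlewood--Richardson
rule for generation. Buchweitz, Leuschke and Van den Bergh \cite{BLVdB} obtain
the decomposition over a field. They use Kempf vanishing, the Cauchy and
Littlewood--Richardson filtrations, Bott's theorem, and Donkin's theorem that
extensions in $\cR^d$ agree with extensions of $G$-modules. None of these tools
enters our proofs of Theorems \ref{th:main}--\ref{th:tilting}. Other
decompositions valid over $\Z$, for wider classes of spaces, are constructed in
\cite{SvdK} and \cite{JZ}.

Several of our ingredients are borrowed. Lemma \ref{lem:filtration} is the
resolution of the diagonal of Beilinson \cite{Be} and Kapranov \cite{Kap}, with
the action of $G$ retained. That resolution is used for generation in arbitrary
characteristic in \cite{LSW} and \cite{BLVdB}. The incidence scheme of Section
\ref{sec:blowups} and its Koszul complex belong to the geometric method of Kempf,
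Lascoux and Weyman \cite[Chapters 5 and 6]{We}. In characteristic zero, a closely
related kernel built from the monoid of matrices is matched with Kapranov's
collection in \cite{BCFMV}. Koszul duality is realized by stable sheaf cohomology
on projective spaces in \cite{RV}. Finally, Lemma \ref{lem:qh} is an integral form
of a criterion of Bodzenta and Bondal \cite{BB}, who also apply it to
Grassmannians over a field.

\section{Polynomial representations of $GL_k$}
\label{sec:reps}

The \emph{degree} of a $G$-module is its weight for the centre of $G$. The groups
$\Ext_G$ are taken in the category of all rational $G$-modules, and they vanish
between modules of different degrees. A representation is \emph{polynomial} if its
weights lie in $\Z^k_{\ge0}$. Twisting $E^\vee$ by $g\mapsto(g^{T})^{-1}$ gives a
representation $E^\circ$ with the same weights as $E$, and
$E^\circ(\cN)=E(\cN^\vee)^\vee$ for any vector bundle $\cN$ of rank $k$. We put
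$$I_d=\Sym^d(V_k^{\oplus k}),\qquad P_d=I_d^\circ=\Gamma^d(V_k^{\oplus k}),$$
and write $E_{\mathrm{triv}}$ for $E$ with the trivial action.

\begin{lemma}\label{lem:monoid}
Let $E$ be a polynomial representation of degree $d$.

1) The action of $G$ on $E$ extends to the monoid $\Mat_{k\times k}$. Hence every
morphism $u:\cN\to\cN'$ of vector bundles of rank $k$, invertible or not, induces
a morphism $E(u):E(\cN)\to E(\cN')$.

2) There are a functorial surjection $P_d\otimes E_{\mathrm{triv}}\to E$ and a
functorial embedding $E\to I_d\otimes E_{\mathrm{triv}}$ with torsion-free cokernel.
\end{lemma}

\begin{proof}
1) Suppose that a matrix coefficient of $E$ equals $h/\det^r$, where $r>0$ and $h$
is a polynomial not divisible by $\det$. As $\det$ is primitive and absolutely
irreducible, $h$ is nonzero at some complex matrix $g_1\diag(0,1,\dots,1)g_2$ with
$g_1,g_2$ invertible. Then the value of the coefficient at
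$g_1\diag(t,1,\dots,1)g_2$ has a pole at $t=0$, although the weights are
non-negative. So all the coefficients are polynomials. The extended action is
multiplicative because $G$ is dense.

2) By 1), $E$ is a module over the algebra $\Gamma^d(\End V_k)$, which is dual to
the coalgebra of forms of degree $d$ on $\Mat_{k\times k}$. As a left module over
itself this algebra is $P_d$, so the action map is the required surjection. For
the embedding, take the surjection for $E^\circ$ and apply $(-)^\circ$.
\end{proof}

\v Cech complexes have infinite rank, so we also need the category
$\widehat\cR^d$ of all torsion-free $G$-modules satisfying \eqref{eq:weights}.
Both $\cR^d$ and $\widehat\cR^d$ are closed under submodules. Their bounded derived
categories are therefore obtained from bounded complexes by inverting the usual
quasi-isomorphisms.

\begin{lemma}\label{lem:finite}
The inclusion identifies $D^b(\cR^d)$ with the full subcategory of
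$D^b(\widehat\cR^d)$ formed by the complexes with finitely generated cohomology.
\end{lemma}

\begin{proof}
Let $(C,\partial)$ be such a complex. It suffices to enlarge any finitely
generated $G$-subcomplex $C_0$ to a finitely generated $G$-subcomplex $C_1$ whose
inclusion in $C$ is a quasi-isomorphism. Every finite subset of a $G$-module lies
in a submodule finitely generated over $\Z$ \cite[I.2.13]{Ja}. By descending
induction on $i$, choose such a submodule $C_1^i\subset\partial^{-1}(C_1^{i+1})$
containing $C_0^i$, cocycles which generate $H^i(C)$, and preimages of generators
of $C_1^{i+1}\cap\partial C^i$. The last two conditions make
$H^\bullet(C_1)\to H^\bullet(C)$ surjective and injective.
\end{proof}

\section{Blow-ups of the space of matrices}
\label{sec:blowups}

Put $R=\bigoplus_jR_j$, where $R_j=\Sym^j(V_k\otimes V^\vee)$. Then $Y=\Spec R$ is
the affine space of linear maps $u:V_k\to V$. Consider the incidence scheme
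$$Z=\{(u,F)\in Y\times X\mid u(V_k)\subset F\},\qquad
Y\xleftarrow{\ p\ }Z\xrightarrow{\ q\ }X.$$
The group $G$ acts on $Y$ and $Z$ through $V_k$, and trivially on $X$. The map $q$
is a vector bundle, with $q_*\cO_Z=\Sym(V_k\otimes\cF^\vee)$. On $Z$ there is a
tautological equivariant morphism $u:V_k\otimes\cO_Z\to q^*\cF$.

We study $p$ by choosing $F$ one dimension at a time. Let $e_1,\dots,e_k$ be the
standard basis of $V_k$, and for $0\le i\le k$ put
$$Z_i=\{(u,\,F_1\subset\dots\subset F_i\subset V)\mid
\rk F_j=j,\ u(e_j)\in F_j\text{ for }j\le i\}.$$
Thus $Z_0=Y$. Let $f:Z_k\to Y$ be the projection. For $j\le i$, the vector
$u(e_j)$ defines a section $s_j$ of the line bundle $\cL_j=\cF_j/\cF_{j-1}$ on
$Z_i$. For $\lambda\in\Z^k_{\ge0}$ we get a section
$s^\lambda=\prod s_j^{\lambda_j}$ of $\cL^\lambda=\bigotimes\cL_j^{\lambda_j}$ on
$Z_k$. These definitions also make sense for $n=k$, and the next lemma includes
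that case.

\begin{lemma}\label{lem:tower}
If $0\le\lambda_i\le n-i$ for all $i$, then $s^\lambda$ induces an isomorphism
$\cO_Y\to\bR f_*\cL^\lambda$.
\end{lemma}

\begin{proof}
Consider one step $b:Z_i\to Z_{i-1}$, and put $r=n-i+1$. Locally on the scheme of
flags $F_1\subset\dots\subset F_{i-1}$, choose a splitting
$V\otimes\cO=\cF_{i-1}\oplus\cO^{\oplus r}$. Then $Z_{i-1}$ becomes a product
$Y'\times\bA^r$, where $Y'$ is smooth over $\Z$ and the second coordinate is
$u(e_i)$ modulo $F_{i-1}$. To choose $F_i$ is to choose a line containing this
vector. Hence $b$ is the product of $Y'$ with the blow-up
$\widetilde\bA^r\to\bA^r$ of the origin. Here $\widetilde\bA^r$ is the total space
of $\cO(-1)$ on $\bP^{r-1}$, the bundle $\cL_i$ is the pullback of $\cO(-1)$, and
$s_i$ is its tautological section. We have
$$H^\bullet(\widetilde\bA^r,\cL_i^a)=\bigoplus_{j\ge0}H^\bullet(\bP^{r-1},\cO(j-a)).$$
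Let $0\le a\le r-1$. The summands with $j<a$ vanish. The others lie in degree zero
and add up to $\Z[x_1,\dots,x_r]\cdot s_i^a$. So
$s_i^a:\cO_{Z_{i-1}}\to\bR b_*\cL_i^a$ is an isomorphism. Now apply this with
$a=\lambda_i$ for $i=k,\dots,1$, using the projection formula for
$\cL_1,\dots,\cL_{i-1}$.
\end{proof}

\begin{prop}\label{prop:key}
For $E\in\cR^d$, the morphism $E(u)$ induces an isomorphism
$$E\otimes\cO_Y\xrightarrow{\ \sim\ }\bR p_*q^*E(\cF).$$
In other words, $H^{>0}(Z,q^*E(\cF))=0$, and $H^0(Z,q^*E(\cF))=R\otimes E$ as
equivariant $R$-modules, naturally in $E$.
\end{prop}

\begin{proof}
Let $\sigma:Z_k\to Z$ forget $F_1,\dots,F_{k-1}$. Over an open set $U\subset X$ on
which $\cF$ is trivial, $\sigma$ is the product of $U$ with the map $f$ for $n=k$.
Lemma \ref{lem:tower} with $\lambda=0$ gives $\bR\sigma_*\cO_{Z_k}=\cO_Z$. By the
projection formula, it is enough to show that
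$E(u):E\otimes\cO_{Z_k}\to E(\cF_k)$ induces an isomorphism
$E\otimes\cO_Y\to\bR f_*E(\cF_k)$.

Choose a basis of weight vectors of $E$, with the weights in non-increasing
lexicographic order. An upper triangular elementary matrix changes a weight vector
only by vectors of larger weight. Hence an invertible upper triangular matrix
$(g_{ij})$ acts on $E$ by an upper triangular matrix with diagonal entries
$\prod_ig_{ii}^{\lambda_i}$, where $\lambda$ runs through the weights of the basis.
By density, the same holds for all upper triangular matrices.

In local frames of $\cF_k$ adapted to the flag, the transition matrices are upper
triangular. So is the matrix of $u$, and its diagonal is $(s_1,\dots,s_k)$.
Therefore $E(u)$ is a morphism of filtered bundles whose graded pieces are the maps
$s^\lambda:\cO_{Z_k}\to\cL^\lambda$. Since $0\le\lambda_i\le m\le n-i$, Lemma
\ref{lem:tower} applies to each of them.
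\end{proof}

\section{The derived category of the Grassmannian}
\label{sec:SOD}

\subsection{Inverse functors and the semi-orthogonal decomposition}

As $X$ is regular and projective over $\Z$, we may compute $D^b(X)$ with bounded
complexes $\cM$ of vector bundles. We also regard it as a full subcategory of
$D(\QCoh X)$. Fix a finite affine open cover of $X$ which trivializes $\cQ$, and
let $\check C(-)$ be the total alternating \v Cech complex. For $0\le e\le km$ put
$$\cK_e=\Lambda^e(V_k\otimes\cQ^\vee),\qquad
\Theta^e(\cM)=\check C(\cK_e\otimes\cM)[e].$$
On each set of the cover, $\cK_e\cong\Lambda^e(V_k^{\oplus m})\otimes\cO$. Hence
$\Theta^e(\cM)$ is a bounded complex over $\widehat\cR^e$. Its cohomology is
finitely generated because $X$ is proper. By Lemma \ref{lem:finite} we obtain an
exact functor
$$\Theta^e:D^b(X)\to D^b(\cR^e).$$

The subbundle $Z$ of the trivial vector bundle $Y\times X\to X$ has the equivariant
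Koszul resolution
$$0\to R\otimes\cK_{km}\to\dots\to R\otimes\cK_1\to R\otimes\cK_0\to q_*\cO_Z\to0.$$
Place $R\otimes\cK_e$ in degree $-e$ and set
$$T(\cM)=\check C(R\otimes\cK_\bullet\otimes\cM).$$
This is a bounded complex of equivariant flat $R$-modules, functorial in $\cM$. It
comes with a quasi-isomorphism
\begin{equation}\label{eq:augmentation}
T(\cM)\to\check C(q_*\cO_Z\otimes\cM)
\end{equation}
to the \v Cech complex of $q^*\cM$ on $Z$.

We first restrict $T(\cM)$ to the origin of $Y$.

\begin{lemma}\label{lem:orthogonality}
We have $\Theta^d\Phi^d\cong\id$, and $\Theta^e\Phi^d=0$ for $e\ne d$.
\end{lemma}

\begin{proof}
Let $E\in\cR^d$. By \eqref{eq:augmentation} and Proposition \ref{prop:key}, the only
cohomology of $T(E(\cF))$ is the free module $R\otimes E$ in degree zero. For a
bounded complex of flat modules with flat cohomology, taking cohomology commutes
with any base change. The Koszul differential vanishes at the origin, so
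$$T(E(\cF))\otimes_RR/R_{>0}=\bigoplus_e\Theta^e(E(\cF)).$$
The cohomology of this sum is thus the $G$-module $E$, placed in degree zero. The
centre of $G$ acts on the $e$-th summand with weight $e$. So the summands with
$e\ne d$ are acyclic, and we have quasi-isomorphisms
$$\Theta^d(E(\cF))\longleftarrow\tau_{\le0}\Theta^d(E(\cF))\longrightarrow E$$
of bounded complexes over $\widehat\cR^d$. They are additive and natural in $E$.
Taking total complexes extends both conclusions to bounded complexes $E$.
\end{proof}

Next we restrict to the open subscheme $Y^{ss}\subset Y$ of maps of rank $k$. The
map $\pi:Y^{ss}\to X$, $u\mapsto u(V_k)$, is the frame bundle of $\cF$. Restriction
to $Y^{ss}$ followed by descent along $\pi$ is an exact functor $\delta$ from
equivariant $R$-modules to $\QCoh X$. By the definition of an associated bundle,
$\delta(R\otimes E)=E(\cF)$.

\begin{lemma}\label{lem:filtration}
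There are endofunctors $\cT_e$ of $D^b(X)$ and natural transformations
$$0=\cT_{-1}\to\cT_0\to\dots\to\cT_{km}\cong\id$$
which fit into functorial exact triangles
$$\cT_{e-1}\cM\to\cT_e\cM\to\Phi^e\Theta^e\cM\to\cT_{e-1}\cM[1].$$
\end{lemma}

\begin{proof}
Let $T_e(\cM)\subset T(\cM)$ be the subcomplex formed by the terms which involve
$\cK_0,\dots,\cK_e$. Then $T_e(\cM)/T_{e-1}(\cM)=R\otimes\Theta^e(\cM)$. Putting
$\cT_e=\delta T_e$ gives the triangles. They show in particular that $\cT_e$
preserves quasi-isomorphisms and takes values in $D^b(X)$.

Over $Y^{ss}$ the map $p$ is an isomorphism, and it identifies $q$ with $\pi$.
Hence $\delta$ takes the target of \eqref{eq:augmentation} to the \v Cech
resolution of $\cM$ by quasi-coherent sheaves. This gives $\cT_{km}\cong\id$.
\end{proof}

\begin{theo}\label{th:SOD}
The functors $\Phi^d$ and $\Theta^d$ are mutually inverse equivalences between
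$D^b(\cR^d)$ and the full subcategory
$$\cA_d=\{\cM\in D^b(X)\mid\Theta^e\cM=0\text{ for all }e\ne d\}.$$
These subcategories form a semi-orthogonal decomposition
$D^b(X)=\la\cA_{km},\dots,\cA_0\ra$.
\end{theo}

\begin{proof}
By Lemma \ref{lem:orthogonality}, $\Phi^d$ takes values in $\cA_d$ and
$\Theta^d\Phi^d\cong\id$. For $\cM\in\cA_d$, Lemma \ref{lem:filtration} shows that
$\cT_e\cM=0$ for $e<d$, and gives natural isomorphisms
$$\cM\xleftarrow{\ \sim\ }\cT_d\cM\xrightarrow{\ \sim\ }\Phi^d\Theta^d\cM.$$
This proves the first assertion.

Let $\varphi:\cM\to\cM'$ be a morphism with $\cM\in\cA_d$, $\cM'\in\cA_{d'}$ and
$d<d'$. By naturality, the composite of the isomorphism $\cT_d\cM\to\cM$ with
$\varphi$ factors through $\cT_d\cM'=0$. So $\varphi=0$. Finally, by Lemma
\ref{lem:filtration} every object of $D^b(X)$ is an iterated extension of objects
of the $\cA_e$.
\end{proof}

\subsection{Morphisms between the components}

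For bounded complexes of representations $A$ and $E$, restricting the equivariant
cohomology of $A^\vee\otimes E\otimes\cO_Y$ from $Y$ to $Y^{ss}$ gives a natural map
$$\rho:\bR\Hom_G(A,R\otimes E)\to\bR\Hom_X(A(\cF),E(\cF)).$$
If $A$ and $E$ have degrees $d_1$ and $d_2$, only the summand
$R_{d_1-d_2}\otimes E$ contributes on the left. So the following statement
contains Theorem \ref{th:main} 2).

\begin{theo}\label{th:RHom}
The map $\rho$ is an isomorphism if the terms of $A$ are polynomial of degree
$d_1$ and the terms of $E$ lie in $\cR^{d_2}$.
\end{theo}

\begin{proof}
We may assume that $A$ and $E$ are single representations. Write $\rho^i$ for the
map on $\Ext^i$. The complement of $Y^{ss}$ has codimension $m+1$ in the regular
scheme $Y$, so the local cohomology of $\cO_Y$ along it vanishes in degrees
$\le m$. Hence
\begin{equation}\label{eq:depth}
\rho^i\text{ is bijective for }i<m,\text{ and in particular for }i=0.
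\end{equation}
For any $d$, the bundle $P_d(\cF)^\vee=\Sym^d((\cF^\vee)^{\oplus k})$ is a direct
summand of $q_*\cO_Z$. So Proposition \ref{prop:key} gives
\begin{equation}\label{eq:vanishingX}
\Ext^{>0}_X(P_d(\cF),E(\cF))=0.
\end{equation}
We claim that also
\begin{equation}\label{eq:vanishingG}
\Ext^i_G(P_d,N)=0\quad\text{for $i>0$ and $N$ polynomial of degree $d$.}
\end{equation}
This assertion does not involve $n$, so to prove it we may use a Grassmannian with
$m>\max(i,d)$. Then $N\in\cR^d$, and \eqref{eq:vanishingG} follows from
\eqref{eq:depth} and \eqref{eq:vanishingX}.

Return to the given $n$. Lemma \ref{lem:monoid} provides an exact sequence
$0\to A'\to P\to A\to0$, where $P$ is a sum of copies of $P_{d_1}$ and $A'$ is again
polynomial of degree $d_1$. For $P$, the source and the target of $\rho^i$ vanish
when $i>0$, by \eqref{eq:vanishingG} and \eqref{eq:vanishingX}. As $\rho^0$ is
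always bijective, the long exact sequences show by induction on $i$ that $\rho^i$
is bijective for all $A$.
\end{proof}

This completes the proof of Theorem \ref{th:main}. For $d_1=d_2$, Theorems
\ref{th:SOD} and \ref{th:RHom} together show that extensions in $\cR^d$ agree with
extensions of $G$-modules.

\section{Dual decomposition, tilting bundle and exceptional collections}
\label{sec:applications}

Put $\cA_{\le d}=\la\cA_d,\dots,\cA_0\ra$. By Lemmas \ref{lem:orthogonality} and
\ref{lem:filtration}, this is the common kernel of the functors $\Theta^e$ with
$e>d$. For $\cM\in\cA_{\le d}$ we have a triangle
$\cT_{d-1}\cM\to\cM\to\Phi^d\Theta^d\cM$ whose first term lies in $\cA_{\le d-1}$.
So Theorem \ref{th:SOD} gives
\begin{equation}\label{eq:adjunction}
\Hom(\cM,\Phi^dC)=\Hom(\Theta^d\cM,C),\qquad\cM\in\cA_{\le d},\ C\in D^b(\cR^d).
\end{equation}
Also, directly from the definition of $\Theta^e$,
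\begin{equation}\label{eq:corepresent}
H^i(\Theta^e\cM)=\Hom(\cK_e^\vee[-e],\cM[i]),\qquad\cM\in D^b(X).
\end{equation}

The scheme $X$ is also the Grassmannian $\Gr(m,V^\vee)$, with tautological
subbundle $\cQ^\vee$ and quotient $\cF^\vee$. The words ``by symmetry'' will mean
that a result is applied to this Grassmannian and then dualized.

\subsection{Koszul duality}

\begin{proof}[Proof of Theorem \ref{th:dual}]
Since $E(\cQ)=E^\circ(\cQ^\vee)^\vee$, Theorem \ref{th:SOD} shows by symmetry that
the $\Psi^d$ are fully faithful and that $D^b(X)=\la\cB_0,\dots,\cB_{km}\ra$. Put
$\cB_{\le d}=\la\cB_0,\dots,\cB_d\ra$. The bundle
$\cK_e^\vee=\Lambda^e(\cQ^{\oplus k})$ lies in $\cB_e$. By \eqref{eq:corepresent},
$\Theta^e$ therefore kills $\cB_{\le d}$ for $e>d$. Thus
$\cB_{\le d}\subset\cA_{\le d}$, and the opposite inclusion holds by symmetry. We
obtain
\begin{equation}\label{eq:dual}
\cA_{\le d}=\la\cA_d,\cA_{\le d-1}\ra=\la\cA_{\le d-1},\cB_d\ra,
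\end{equation}
which is the definition of the right dual decomposition. The equivalence
$\cB_d\simeq\cA_{\le d}/\cA_{\le d-1}\simeq\cA_d$ corresponds to
$\Theta^d\Psi^d$.

It remains to identify this functor. Lemma \ref{lem:monoid} for $GL_m$ gives a
functorial resolution $E\to J^\bullet$ by finite sums of copies of
$\Sym^d(V_m^{\oplus m})$. By the dual of \eqref{eq:vanishingG}, it computes
$\sK^d(E)$. Consider the natural $G$-equivariant maps
$$\Hom_{GL_m}(\Lambda^d(V_k^\vee\otimes V_m),J^\bullet)\longrightarrow
\check C(\cK_d\otimes J^\bullet(\cQ))\longleftarrow\check C(\cK_d\otimes E(\cQ)).$$
The second is a quasi-isomorphism because $J^\bullet$ resolves $E$. The first is a
quasi-isomorphism for each $J^i$ separately, by Theorem \ref{th:RHom},
\eqref{eq:vanishingX} and symmetry. All three complexes are bounded below and have
terms in $\widehat\cR^d$. Truncating them in a large degree gives
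$\sK^d\cong\Theta^d\Psi^d[-d]$.
\end{proof}

\begin{remark}\label{rem:koszul}
In \cite{Ef} the functor $\Lambda^d_{k,m}$ is defined through strict polynomial
functors, by $j\circ\Lambda^d_{k,m}\cong(\Lambda^d\otimes^{\mathbf L}-)\circ i$.
Here $i$ is the fully faithful derived left adjoint of evaluation at $V_k$, and $j$
is the derived right adjoint of evaluation at $V_m$. The inverse of
$\Lambda^d\otimes^{\mathbf L}-$ is the derived internal Hom from $\Lambda^d$
\cite[Theorem 4.9]{Kr}. Evaluating at $V_k$ and using the adjunction for $j$, we
find
$$(\Lambda^d_{k,m})^{-1}(E)\cong\bR\Hom(\Lambda^d(V_k^\vee\otimes-),jE)\cong\sK^d(E).$$
\end{remark}

\subsection{The tilting bundle}

The bundle $\Lambda^\bullet(\cF^{\oplus m})$ is the sum of the same tensor products
of exterior powers as $\cE$, taken with positive multiplicities. We use the two
bundles interchangeably.

\begin{lemma}\label{lem:exterior}
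If $A$ and $A'$ are tensor products of exterior powers of $V_k$, then
$\Ext_G^{>0}(A,R\otimes A')=0$.
\end{lemma}

\begin{proof}
Put $\cM=\cK_d^\vee[-d]$, an object of $\cB_d\subset\cA_{\le d}$, and represent
$\Theta^d\cM$ by a bounded complex $C_0$ over $\cR^d$. By \eqref{eq:adjunction},
\eqref{eq:corepresent} and Lemma \ref{lem:orthogonality},
$$\Hom(C_0,C)=\Hom(\cM,\Phi^dC)=H^0(C),\qquad C\in D^b(\cR^d).$$
Take $C=C_0/\tau_{\le0}C_0$, which is a complex over $\cR^d$ with $H^0(C)=0$. The
projection $C_0\to C$ is then zero in the derived category, yet it is bijective on
$H^{>0}$. So $H^{>0}(C_0)=0$. By \eqref{eq:corepresent}, this says that
$\Lambda^d(\cQ^{\oplus k})$ has no higher self-extensions.

By symmetry the same is true of $\Lambda^d(\cF^{\oplus m})$, and hence, by Theorem
\ref{th:RHom}, of the $G$-module $\Lambda^d(V_k^{\oplus m})$. As $d$ and $m$ are
arbitrary, $\Ext^{>0}_G(A,A')=0$ for all $A$ and $A'$ as in the statement.

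For $j>0$ we have the exact Koszul complex
$$0\to\Lambda^j(V_k^{\oplus n})\to\dots\to
R_{j-1}\otimes\Lambda^1(V_k^{\oplus n})\to R_j\to0.$$
Tensor it with $A'$. Induction on $j$, for all $A'$ at once, gives
$\Ext^{>0}_G(A,R_j\otimes A')=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tilting}]
Lemma \ref{lem:exterior} and Theorem \ref{th:RHom} give $\Ext^{>0}(\cE,\cE)=0$. The
group $B$ is finitely generated and torsion-free, since $X$ is proper and flat over
$\Z$.

Any $\cM\in D^b(X)$ is isomorphic to $\delta T(\cM)$. The terms of this bounded
complex are finite sums of sheaves $\Lambda^e(\cF^{\oplus m})\otimes N$, with $N$ an
abelian group. Hence $\cM$ lies in the localizing subcategory of $D(\QCoh X)$
generated by $\cE$. Both $\cM$ and $\cE$ are compact, so $\cM$ lies in the thick
subcategory generated by $\cE$ \cite[Lemma 2.2]{Ne}.
\end{proof}

\subsection{Exceptional collections}
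\label{ssec:exceptional}

From now on we use three classical facts about the modules $S_\lambda=S_\lambda(V_k)$
and $W_\lambda=S_\lambda^\circ$, where $\lambda$ has at most $k$ rows. We write
$\lambda'$ for the transposed diagram.

(a) The complexes $\bR\Hom_G(W_\lambda,S_\nu)$ and $\bR\Hom_G(S_\lambda,S_\nu)$ are
$\Z$ for $\lambda=\nu$. The first vanishes for $\lambda\ne\nu$, and the second
vanishes unless $\lambda$ dominates $\nu$ \cite[II.4 and II.B]{Ja}.

(b) A tensor product of Schur modules has a filtration by Schur modules
\cite[Theorem 3.7]{Bo}. Dually, the same holds for Weyl modules.

(c) The $GL_k\times GL_m$-module $\Lambda^d(V_k^\vee\otimes V_m)$ has a filtration
with quotients $S_{\mu'}(V_k^\vee)\otimes W_\mu(V_m)$, one for each
$\mu\in\cP(k,m)$ with $|\mu|=d$ \cite[Theorem III.2.4]{ABW}.

Exterior powers are both Schur and Weyl modules. So by (b) the bundle $\cE$ has a
filtration by bundles $S_\lambda(\cF)$, and another by bundles $W_\lambda(\cF)$. The
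bound on the weights forces $\lambda\in\cP(m,k)$.

Recall that the right dual $\{E_i''\}$ of a full exceptional collection $\{E_i\}$ is
characterized by $\bR\Hom(E_i'',E_j)=\Z^{\delta_{ij}}$, and the left dual $\{E_i'\}$
by $\bR\Hom(E_i,E_j')=\Z^{\delta_{ij}}$.

\begin{proof}[Proof of Theorem \ref{th:exceptional}]
Order $\cP(m,k)$ by decreasing size, and diagrams of equal size in decreasing
lexicographic order. By (a) and Theorem \ref{th:main}, the collection
$\{S_\lambda(\cF)\}$ is exceptional. It is full because it generates $\cE$.

By \eqref{eq:dual}, there are no nonzero morphisms from $\cB_e$ to $\cA_d$ for
$e\ne d$. So let $|\mu|=|\lambda|=d$. Facts (a) and (c) give
$\sK^d(S_\mu(V_m))=S_{\mu'}(V_k^\vee)^\vee=W_{\mu'}$. By \eqref{eq:adjunction} and
Theorem \ref{th:dual},
$$\bR\Hom(S_\mu(\cQ)[-d],S_\lambda(\cF))\cong\bR\Hom_G(W_{\mu'},S_\lambda),$$
and (a) identifies the right dual collection. The assertion about Weyl functors
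follows by symmetry.
\end{proof}

\subsection{Quasi-hereditary structures}

By Theorem \ref{th:tilting}, $\bR\Hom(\cE,-)$ is an equivalence
$D^b(X)\simeq\Perf(B)$. Call a $B$-module a \emph{lattice} if it is free of finite
rank over $\Z$. By \cite[Theorem 4.16]{Ro}, lattices $\Delta_1,\dots,\Delta_l$ are
the standard modules of a split quasi-hereditary structure on $B$ provided that

(i) $\End(\Delta_i)=\Z$, and $\Hom(\Delta_i,\Delta_j)=0$ for $i>j$;

(ii) the module $B$ has a filtration by the $\Delta_j$;

(iii) each $\Delta_i$ is the quotient of a projective module by a submodule
filtered by the $\Delta_j$ with $j>i$.

\noindent The costandard modules $\nabla_j$ are then determined by
$\bR\Hom(\Delta_i,\nabla_j)=\Z^{\delta_{ij}}$ \cite[Proposition 4.19]{Ro}. As in
\cite{BB}, we check (iii) with the universal extensions of Dlab and Ringel
\cite{DR}.

\begin{lemma}\label{lem:qh}
Let $\la\Delta_1,\dots,\Delta_l\ra$ be a full exceptional collection in $\Perf(B)$,
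with left dual $\{\nabla_j\}$. If all $\Delta_j$ and $\nabla_j$ are lattices, then
(i)--(iii) hold.
\end{lemma}

\begin{proof}
Condition (i) is clear. Every $M\in\Perf(B)$ is an iterated extension of the objects
$\Delta_j\otimes\bR\Hom(M,\nabla_j)^\vee$. If $M$ is a module, the groups
$\Hom(M,\nabla_j)$ are free. Hence a perfect module $M$ is filtered by the
$\Delta_j$ if and only if $\Ext^{>0}(M,\nabla_j)=0$ for all $j$. This gives (ii). It
also shows that the kernel of a surjection from $B^{\oplus r}$ onto a filtered
module is filtered.

For (iii), start with $P=\Delta_i$. For $j=i+1,\dots,l$ in turn, replace $P$ by the
extension $0\to\Delta_j^{\oplus r_j}\to P'\to P\to0$ defined by a finite set of
generators of $\Ext^1(P,\Delta_j)$. This kills $\Ext^1(-,\Delta_j)$ and does not
change $\Ext^1(-,\Delta_h)$ for $h<j$. At the end $\Ext^1(P,\Delta_j)=0$ for all
$j$. A surjection $B^{\oplus r}\to P$ has filtered kernel, so it splits, and $P$ is
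projective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:qh}]
Serre duality over $\Z$ reads
$$\bR\Hom(\cM,\cM'\otimes\omega_X[km])\cong\bR\Hom(\cM',\cM)^\vee.$$
Together with Theorem \ref{th:exceptional}, it shows that each of 1) and 2) lists a
full exceptional collection and its left dual. By Lemma \ref{lem:qh} and Serre
duality again, it remains to check that the complexes
$$\bR\Hom(\cE,S_\lambda(\cF)),\qquad\bR\Hom(W_\lambda(\cF),\cE),\qquad
\bR\Hom(E(\cQ)[-d],\cE),$$
where $E\in\cR^d_{m,k}$, are free abelian groups placed in degree zero.

The module $R$ is a sum of tensor products of symmetric powers of $V_k$. So (a), (b)
and Theorem \ref{th:RHom} give $\Ext^{>0}(W_\lambda(\cF),S_\nu(\cF))=0$ for
$\lambda,\nu\in\cP(m,k)$. The two filtrations of $\cE$ now show that the first two
complexes lie in degree zero, and morphisms between vector bundles on $X$ form a
free group. For the third, Lemma \ref{lem:orthogonality} on $\Gr(m,V^\vee)$ gives
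\[
\bR\Hom(E(\cQ)[-d],\Lambda^\bullet(\cF^{\oplus m}))\cong E^\circ.\qedhere
\]
\end{proof}

\end{document}
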